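\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the Gaussian moments of twisted horocycle integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the twisted horocycle integrals of a Lipschitz function have asymptotically Gaussian moments up to order five, for every ergodic probability preserving action of $\SL(2,\R)$ or of a finite cover. We also show that the sixth moment and the central limit theorem can fail.
\end{abstract}

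\maketitle

\section{Introduction}

A basic question about a measure preserving flow is whether its ergodic integrals fluctuate like sums of independent random variables. For the horocycle flow $n_t$ of a compact hyperbolic surface they do not. Flaminio and Forni \cite{ff} showed that their size is governed by the spectrum of the Laplacian, and the limit laws found by Bufetov and Forni \cite{bf} have compact support. Much less is understood about the {\it twisted} integrals
\begin{align}
\label{sdef} S_T(x)=S_T(x,\lambda)=\int_0^T e(\lambda t) f(xn_t)\, dt, \qquad \lambda\neq 0,
\end{align}
where $e(u)=e^{2\pi i u}$. These control the time-one map of the flow, sparse equidistribution, and the Fourier coefficients of cusp forms. Venkatesh \cite{ven} obtained a power saving for (\ref{sdef}), and Tanis and Vishe \cite{tv} made the saving independent of the spectral gap. Flaminio, Forni and Tanis \cite{fft} proved the bound $T^{5/6+\ep}$, locally uniformly in $\lambda\ne0$, at every point of a compact quotient and at almost every point of a finite volume quotient.

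Our concern is the distribution of $S_T(x)$ when $x$ is chosen at random. The mean square is asymptotic to $\sigma^2T$, where $\sigma^2=\sigma^2(\lambda)$ is the spectral density of $f$ (see Lemma \ref{variance}). For stationary processes with trivial remote past, Peligrad and Wu \cite{pw} showed that the analogous sums are asymptotically complex Gaussian at almost every frequency. If horocycle flows behave in the same way, then we should have
\begin{align}
\label{gauss} \lim_{T\to\infty} T^{-\frac{a+b}{2}}\int S_T^{\,a}\, \overline{S_T}^{\,b}\, d\mu=\begin{cases} a!\,\sigma^{2a} & \text{if } a=b,\\ 0 &\text{if } a\neq b.\end{cases}
\end{align}
The martingale method of \cite{pw} is not available, since the classical horocycle flow has zero entropy. We know of no earlier sharp bound for a moment of (\ref{sdef}) beyond the second, and the second moment alone does not prevent $T^{-1/2}S_T$ from tending to $0$ in measure. In this paper we find the exact order up to which (\ref{gauss}) holds for all horocycle flows.

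Let $G$ be a connected Lie group with finite centre which is locally isomorphic to $\SL(2,\R)$, and let $d$ be a left invariant Riemannian distance on $G$. Let $n_t$, $a_y$ and $\overline{n}_s$ be the one-parameter subgroups corresponding to
\begin{align*}
\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad \begin{pmatrix}e^{y/2}&0\\0&e^{-y/2}\end{pmatrix},\qquad \begin{pmatrix}1&0\\s&1\end{pmatrix}.
\end{align*}
Suppose that $G$ acts measurably on the right of a standard probability space $(X,\mu)$ and preserves $\mu$. We call a measurable function $f:X\to\C$ Lipschitz if
\begin{align*}
\|f\|_{\Lip}=\sup_x|f(x)|+\sup_{x,\ g\neq 1}\frac{|f(xg)-f(x)|}{d(g,1)}<\infty.
\end{align*}
This setting includes $X=\Gamma\backslash G$ for every lattice $\Gamma$, arithmetic or not. By the Jacobson--Morozov theorem it includes every unipotent flow on a finite volume quotient of a semisimple linear group. It also includes the Teichm\"uller horocycle flow, with any $\SL(2,\R)$-invariant probability measure. In all these cases, smooth compactly supported functions are Lipschitz.

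\begin{theorem}\label{main}
Suppose that the action of $G$ is ergodic. Let $f$ be Lipschitz and let $\lambda\neq0$. Then {\rm (\ref{gauss})} holds whenever $a+b\le 5$. In particular, as $T\to\infty$,
\begin{align}
\label{mainline} \frac{1}{T^2}\int_X |S_T|^4\, d\mu= 2\sigma^4+o(1).
\end{align}
\end{theorem}
\noindent The proof gives the error term $O(T^{-\kappa/448})$ in (\ref{mainline}) if, for some $0<\kappa<1$ and all Lipschitz $h$,
\begin{align}
\label{mixing} \int_X h(xn_t)\overline{h(x)}\,d\mu=\Big|\int_X h\,d\mu\Big|^2+O\big(\|h\|_{\Lip}^2(1+|t|)^{-\kappa}\big).
\end{align}
This is the case for all finite area hyperbolic surfaces, by Ratner \cite{rat}.

Most of the work goes into the following upper bound, which requires neither ergodicity nor a spectral gap.

\begin{theorem}\label{upper}
Let $f$ be Lipschitz and let $\Lambda$ be a compact interval not containing $0$. For $T\ge 1$, $\lambda\in\Lambda$ and each fixed $2\le p<6$, we have
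\begin{align*}
\int_X|S_T|^p\,d\mu\ll T^{p/2}, \qquad \int_X|S_T|^6\,d\mu\ll T^{3+\ep}.
\end{align*}
\end{theorem}

The number six cannot be improved in either theorem.

\begin{theorem}\label{counter}
Let $G$ be the metaplectic double cover of $\SL(2,\R)$. There is a lattice $\Gamma$ such that the lift $f$ of the Dedekind eta function is Lipschitz on $X=\Gamma\backslash G$, and such that for $\lambda=-\frac{1}{24}$ we have
\begin{align}
\label{tail} \liminf_{T\to\infty}\ \mu\big\{x: |S_T(x)|\ge v\sqrt{T}\big\}\gg v^{-6}
\end{align}
uniformly for $v\ge1$. Hence $T^{-3}\int_X|S_T|^6d\mu\to\infty$, and $T^{-1/2}S_T$ does not converge in law to a Gaussian along any sequence $T\to\infty$.
\end{theorem}
\noindent Thus there is no general central limit theorem for twisted horocycle integrals, even for bounded smooth functions on homogeneous spaces. The lattice in Theorem \ref{counter} is not cocompact. We do not decide whether a central limit theorem holds on compact surfaces.

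Theorems \ref{main} and \ref{upper} also determine the growth along typical orbits.

\begin{corollary}\label{ae}
Let $f$ and $\Lambda$ be as in Theorem \ref{upper}, and fix $\lambda_0\neq0$. For almost every $x$ and all $T\ge2$,
\begin{align*}
S_T(x,\lambda_0)\ll_x T^{\frac12}(\log T)^{\frac16+\ep}, \qquad \sup_{\lambda\in\Lambda}|S_T(x,\lambda)|\ll_x T^{\frac23+\ep}.
\end{align*}
If the action is ergodic, then $\limsup_{T\to\infty} T^{-1/2}|S_T(x,\lambda_0)|\ge\sqrt{2}\,\sigma(\lambda_0)$ almost everywhere.
\end{corollary}
\noindent The second bound replaces the exponent $\frac56$ in the almost everywhere statement of \cite[Theorem 1.1]{fft} by $\frac23$.

The closest earlier result that we know of is due to Bernstein and Reznikov \cite{br}. They used triple products to show that the $K$-types of a fixed class one automorphic representation of a cocompact lattice have bounded $L^4$-norms. The parallel problem for Hecke--Maass forms of large eigenvalue is the fourth moment case of the Random Wave Conjecture, for which see Ki \cite{ki} and the recent preprint \cite{rwc}. The tail $v^{-6}$ in (\ref{tail}) is that of quadratic Weyl sums with a random linear term. The limit laws of theta sums were found by Jurkat and van Horne \cite{jvh}, Marklof \cite{mar}, and Cellarosi and Marklof \cite{cm}. We prove Theorem \ref{counter} by transforming $S_T$ into such a sum.

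Our proofs of Theorems \ref{main} and \ref{upper} use no automorphic input. A small displacement of $x$ along $a_y$ and $\overline{n}_s$ adds a quadratic polynomial to the phase in (\ref{sdef}). Since $\mu$ is invariant, we may average over these polynomials for free, and this brings in the Fourier analysis of the parabola. In the fourth moment the averaging removes all terms except two pairings. For higher moments we use the decoupling theorem of Bourgain and Demeter \cite{bd}. The quadratic approximation is valid only over a limited range of scales, so decoupling has to be iterated, as in the variable coefficient theory of \cite{bhs}. Each step loses at least a constant factor. This would be so even with the recent lossless estimates for $p<6$ in \cite{dfggl, du}, which we do not use. We make each step a contraction by interpolating with the square function, and showing that this is much smaller than the triangle inequality suggests. Comparing square functions at consecutive scales is an idea from the high-low method of Guth, Maldague and Wang \cite{gmw}.

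The letter $\ep$ stands for any sufficiently small positive number. Except in the last section we normalize $\|f\|_{\Lip}\le1$ and take $\lambda\in\Lambda$. Implied constants may depend on $G$, $\Lambda$, $p$ and $\ep$. We write $\|\cdot\|_p$ for the norm of $L^p(X)$ and $\|\cdot\|_{L^p}$ for that of $L^p(\R^2)$.

\section{Preliminaries}

\subsection{The variance}
Define the spectral measure $\nu$ of $f$ by
\begin{align*}
\int_X f(xn_t)\overline{f(x)}\,d\mu=\int_\R e(-t\xi)\,d\nu(\xi).
\end{align*}
The following fact is standard.

\begin{lemma}\label{variance}
On $\R\setminus\{0\}$ the measure $\nu$ has a density $\sigma^2(\xi)$, which is locally H\"older continuous with exponent $\frac12$. For $T\ge1$ we have $\|S_T\|_2^2=\sigma^2(\lambda)T+O(T^{1/2})$.
\end{lemma}

\begin{proof}
The $n_t$-invariant part of $f$ contributes an atom at $0$. By the representation theory of the $ax+b$ group (see \cite[chapter 6]{fol}), the orthogonal complement of the $n_t$-invariant functions is isomorphic to
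\begin{align*}
L^2\big(\R_{>0},\tfrac{d\xi}{|\xi|};\mathcal{H}_+\big)\oplus L^2\big(\R_{<0},\tfrac{d\xi}{|\xi|};\mathcal{H}_-\big)
\end{align*}
for some Hilbert spaces $\mathcal{H}_\pm$. Here $n_t$ acts as multiplication by $e(-t\xi)$, and $a_y$ acts by the substitution $\xi\mapsto e^y\xi$. If $\tilde f$ is the component of $f$ in this space, then $\sigma^2(\xi)=\|\tilde f(\xi)\|^2/|\xi|$. Since $\|f(\cdot\, a_y)-f\|_2\ll|y|$, the function $\tilde f$ has a square integrable derivative with respect to $\log|\xi|$. This gives the H\"older continuity. The asymptotic then follows from
\begin{align*}
\|S_T\|_2^2=\int_\R \Big(\frac{\sin \pi T(\xi-\lambda)}{\pi(\xi-\lambda)}\Big)^2d\nu(\xi).
\end{align*}
\end{proof}

\subsection{Quadratic phases}
For an interval $J$, let $S_J(x)=\int_Je(\lambda t)f(xn_t)\,dt$. We have
\begin{align}
\label{shift} S_{J+u}(x)=e(\lambda u)S_J(xn_u),
\end{align}
so the law of $|S_J|$ depends only on the length of $J$. Given $T\ge1$, an interval $J\subset[0,T]$ and $z=(\alpha,\beta)\in\R^2$, put
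\begin{align*}
S_J(x;z)=\int_J e\Big(\lambda t+\frac{\alpha t}{T}+\frac{\beta t^2}{T^2}\Big)f(xn_t)\,dt.
\end{align*}

\begin{lemma}\label{quad}
There is an element $g_z\in G$, depending only on $z$, $T$ and $\lambda$, such that for all $x\in X$ and all intervals $J\subset[0,T]$,
\begin{align*}
S_J(x;z)=S_J(xg_z)+O(1+|z|^2).
\end{align*}
\end{lemma}

\begin{proof}
Let $B=1+|z|$ and let $c>0$ be a small constant. If $B^2>cT$, the claim is trivial with $g_z=1$. Otherwise define $y$ and $s$ by
\begin{align*}
\lambda e^{-y}=\lambda+\frac{\alpha}{T},\qquad \lambda se^{-2y}=\frac{\beta}{T^2},
\end{align*}
so that $|y|+|s|T\ll B/T\le c$, and take $g_z=a_y\overline{n}_s$. For $0\le t\le T$, matrix multiplication gives
\begin{align*}
g_zn_t=n_ub_t,\qquad u=\frac{e^yt}{1+st},\qquad b_t=\begin{pmatrix}e^{y/2}(1+st)^{-1}&0\\ e^{-y/2}s&e^{-y/2}(1+st)\end{pmatrix}.
\end{align*}
By continuity in $(y,s)$, the same identity holds in $G$ with $d(b_t,1)\ll B/T$. Thus $f(xg_zn_t)=f(xn_u)+O(B/T)$. We also have $u=t+O(B)$, $\frac{dt}{du}=1+O(B/T)$ and
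\begin{align*}
\lambda t=\frac{\lambda e^{-y}u}{1-se^{-y}u}=\lambda u+\frac{\alpha u}{T}+\frac{\beta u^2}{T^2}+O\Big(\frac{B^2}{T}\Big).
\end{align*}
The lemma follows on changing variables from $t$ to $u$ in $S_J(xg_z)$.
\end{proof}

We use Lemma \ref{quad} as follows. Fix a nonzero real Schwartz function $\chi$ on $\R^2$ whose spectrum, by which we mean the support of its Fourier transform, lies in the unit disc. For $R\ge1$ define
\begin{align}
\label{fdef} F_J(x,z)=\chi\Big(\frac{z}{R}\Big)S_J(x;z),\qquad \tn{F}_p=\Big(\frac{1}{R^2}\int_X\int_{\R^2}|F(x,z)|^p\,dz\,d\mu\Big)^{\frac1p}.
\end{align}
For each $x$, the function $F_J(x,\cdot)$ is Schwartz, and its spectrum lies within $1/R$ of the arc $\{(\tau,\tau^2):T\tau\in J\}$.

Let $\mathcal{N}$ be a seminorm on $\C^K$ which is at most the $\ell^1$-norm. For each $z$, the vectors $(S_{J_j}(xg_z))_{j\le K}$ and $(S_{J_j}(x))_{j\le K}$ have the same law. Hence Lemma \ref{quad} and Minkowski's inequality give
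\begin{align}
\label{transfer} \tn{\mathcal{N}(F_{J_1},\ldots,F_{J_K})}_p=\|\chi\|_{L^p}\,\|\mathcal{N}(S_{J_1},\ldots,S_{J_K})\|_p+O(KR^2).
\end{align}

\subsection{Fourier analysis on the parabola}
Let $K$ be a positive integer. We call Schwartz functions $F_1,\ldots,F_K$ on $\R^2$ {\it adapted} if, for a fixed constant $C$, the spectrum of $F_j$ lies in
\begin{align*}
\big\{(\xi_1,\xi_2): |\xi_1-j/K|\le CK^{-1},\ |\xi_2-\xi_1^2|\le CK^{-2}\big\}.
\end{align*}
For such functions we have
\begin{align}
\label{cordoba} \Big\|\sum_jF_j\Big\|_{L^4}^4&\ll\int_{\R^2}\Big(\sum_j|F_j|^2\Big)^2,\\
\label{decoupling} \Big\|\sum_jF_j\Big\|_{L^6}^6&\ll K^{2+\ep}\sum_j\|F_j\|_{L^6}^6.
\end{align}
The first is the C\'ordoba--Fefferman inequality \cite{cor}. The second is the decoupling theorem \cite[Theorem 1.1]{bd}, in its usual form for boundedly overlapping caps, followed by H\"older's inequality. We need the following interpolation between them.

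\begin{lemma}\label{interp}
Let $4<p<6$ and $0<\rho\le1$. For adapted functions we have
\begin{align*}
\Big\|\sum_jF_j\Big\|_{L^p}^p\ll \rho^{6-p}K^{\frac p2-1+\ep}\sum_j\|F_j\|_{L^p}^p+\rho^{-4}\int_{\R^2}\Big(\sum_j|F_j|^2\Big)^{\frac p2}.
\end{align*}
\end{lemma}

\begin{proof}
Take a real Schwartz function $\phi$ with spectrum in $(-\frac12,\frac12)^2$ and $\int\phi^2=1$. For $m\in\Z^2$ put
\begin{align*}
\phi_{j,m}(\alpha,\beta)=\phi\Big(\Big(\frac{\alpha}{K}+\frac{2j\beta}{K^2},\frac{\beta}{K^2}\Big)-m\Big),\qquad A_{j,m}=\|\phi_{j,m}F_j\|_{L^\infty}.
\end{align*}
Poisson summation gives $\sum_m\phi_{j,m}^2=1$. Multiplying $F_j$ by $\phi_{j,m}$, or by any subsum of $\sum_m\phi_{j,m}^2$, leaves the family adapted with a larger value of $C$. In particular, the spectrum of $\phi_{j,m}F_j$ lies in a parallelogram of area $O(K^{-3})$, so Bernstein's inequality gives
\begin{align}
\label{bern} K^3\sum_mA_{j,m}^p\ll\sum_m\|\phi_{j,m}F_j\|_{L^p}^p\le\|F_j\|_{L^p}^p.
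\end{align}
We have $\sum_m|\phi_{j,m}|\ll1$ and $\int|\phi_{j,m}|\ll K^3$. Therefore, for any $\mathcal{A}\subset\Z^2$ and $r\in\{2,6\}$,
\begin{align}
\label{synth} \Big\|\sum_{m\in\mathcal{A}}\phi_{j,m}^2F_j\Big\|_{L^r}^r\le\Big\|\sum_{m\in\mathcal{A}}A_{j,m}|\phi_{j,m}|\Big\|_{L^r}^r\ll K^3\sum_{m\in\mathcal{A}}A_{j,m}^r.
\end{align}

Put $v_{j,m}=A_{j,m}K^{1/2}/\rho$. Given $v>0$, write $F_j=F_j^\flat+F_j^\sharp$, where $F_j^\sharp$ is the sum of the terms $\phi_{j,m}^2F_j$ with $v_{j,m}>v$. Let $U=\sum_j|F_j|^2$ and $U^\sharp=\sum_j|F_j^\sharp|^2$. Then $U^\sharp\le U$, so
\begin{align*}
(U^\sharp)^2\le\rho^4v^2U^\sharp+U^2\mathbf{1}_{U>\rho^4v^2}.
\end{align*}
We apply (\ref{decoupling}) to the $F_j^\flat$ and (\ref{cordoba}) to the $F_j^\sharp$. By Chebyshev's inequality and (\ref{synth}), the set where $|\sum_jF_j|>2v$ has measure
\begin{align*}
\ll \frac{K^{5+\ep}}{v^6}\sum_{v_{j,m}\le v}A_{j,m}^6+\frac{\rho^4K^3}{v^2}\sum_{v_{j,m}>v}A_{j,m}^2+\frac{1}{v^4}\int_{U>\rho^4v^2}U^2.
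\end{align*}
Now we integrate against $v^{p-1}dv$. Each of the first two terms contributes
\begin{align*}
\ll \rho^{6-p}K^{\frac p2+2+\ep}\sum_{j,m}A_{j,m}^p,
\end{align*}
which is acceptable by (\ref{bern}). The third contributes $O(\rho^{8-2p}\int U^{p/2})$, and $\rho^{8-2p}\le\rho^{-4}$.
\end{proof}

\section{The upper bound}

In this section $4\le p\le6$, and
\begin{align*}
D(T)=1+\sup_{0<L\le T}L^{-\frac12}\|S_L\|_p.
\end{align*}
This function is nondecreasing and at most $1+T^{1/2}$. Our goal is to show that it is bounded when $p<6$.

\subsection{The square function}
When $T/L$ is a power of $2$, define
\begin{align*}
Q_{T,L}=\sum_{1\le j\le T/L}|S_{[(j-1)L,jL]}|^2.
\end{align*}
The triangle inequality gives $\|Q_{T,L}\|_{p/2}\le TD(T)^2$. The next lemma shows that differences of these functions are much smaller.

\begin{lemma}\label{square}
Let $K$ and $T/L$ be powers of $2$, with $1\le L\le T/K$. Then
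\begin{align*}
\|Q_{T,T/K}-Q_{T,L}\|_{p/2}\ll TD(T)^2\big(K^{-\frac14}+L^{-\frac1{56}}\big).
\end{align*}
\end{lemma}

\begin{proof}
Write $r=p/2$ and $D=D(T)$. By summing over dyadic scales, it is enough to show for $1\le L\le T/2$ that
\begin{align}
\label{step} \|Q_{T,2L}-Q_{T,L}\|_r\ll TD^2M^{-\frac14},
\end{align}
where $M$ is the largest power of $2$ not exceeding $\min(T/(2L),L^{1/14})$. Put $c_i=(2i-1)L$. Then
\begin{align*}
Q_{T,2L}-Q_{T,L}=2\,\Re\sum_{1\le i\le T/(2L)}S_{[c_i,c_i+L]}\,\overline{S_{[c_i-L,c_i]}}.
\end{align*}
We split this sum into $T/(2ML)$ runs of $M$ consecutive terms. By (\ref{shift}) all runs have the same norm, so we consider only the first. Let
\begin{align*}
I_i=[c_i+L/M,\,c_i+L],\qquad J_i=[c_i-L,\,c_i].
\end{align*}
By H\"older's inequality, replacing $[c_i,c_i+L]$ by $I_i$ changes the norm of the run by at most $M^{1/2}LD^2$. Thus (\ref{step}) is reduced to
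\begin{align}
\label{run} \Big\|\sum_{i\le M}S_{I_i}\overline{S_{J_i}}\Big\|_r\ll M^{\frac34}LD^2.
\end{align}

We use (\ref{fdef}) with $2ML$ in place of $T$ and with $R=50M^3$, and we put $H_i=F_{I_i}\overline{F_{J_i}}$. Note that $MR^2\ll L^{1/2}$. By (\ref{transfer}) and H\"older's inequality,
\begin{align}
\label{hi} \tn{H_i}_r\ll (L^{\frac12}D+R^2)^2\ll LD^2.
\end{align}
Applying Lemma \ref{quad} to each factor, as in the proof of (\ref{transfer}), we also get
\begin{align}
\label{hsum} \tn{\textstyle\sum_i H_i}_r=\|\chi^2\|_{L^r}\Big\|\sum_{i\le M}S_{I_i}\overline{S_{J_i}}\Big\|_r+O\big(MR^2L^{\frac12}D+MR^4\big).
\end{align}
The error term here is $O(LD)$.

For fixed $x$, the spectrum of $H_i$ lies within $2/R$ of the set of points
\begin{align*}
(\xi_1,\xi_2)=(\tau-\tau',\tau^2-\tau'^2),\qquad 2ML\tau\in I_i,\quad 2ML\tau'\in J_i.
\end{align*}
These points satisfy
\begin{align*}
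\xi_1\ge\frac{1}{2M^2},\qquad \frac{4i-3}{2M}\le\frac{\xi_2}{\xi_1}\le\frac{4i-1}{2M}.
\end{align*}
By the choice of $R$, the spectrum of $H_i$ is therefore contained in the sector
\begin{align*}
\Big\{(\xi_1,\xi_2):\frac{2(i-1)}{M}\,\xi_1<\xi_2<\frac{2i}{M}\,\xi_1\Big\}.
\end{align*}
These sectors are disjoint. Let $P_i$ be the Fourier projection to the $i$-th sector. It is a product of two half-plane projections, so it is bounded on $L^6(\R^2)$, uniformly in $i$ and $M$, by the theorem of M. Riesz.

Consider the operator $(H_i)\mapsto\sum_iP_iH_i$ from $L^r(\R^2;\ell^r)$ to $L^r(\R^2)$. Its norm is at most $1$ when $r=2$, and it is $O(M^{5/6})$ when $r=6$. For our value of $r$ we have $\frac1r=\frac12-\frac\vartheta3$ with $0\le\vartheta\le\frac12$, and the Riesz--Thorin theorem gives the norm $O(M^{5\vartheta/6})$. Taking $r$-th powers and integrating over $x$, we obtain
\begin{align*}
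\tn{\textstyle\sum_iH_i}_r\ll M^{\frac{5\vartheta}{6}+\frac1r}\max_i\tn{H_i}_r\le M^{\frac34}\max_i\tn{H_i}_r.
\end{align*}
Together with (\ref{hi}) and (\ref{hsum}), this proves (\ref{run}).
\end{proof}

\subsection{Induction on scales}
We now prove Theorem \ref{upper}. For the first assertion we may assume that $4<p<6$. Let $K$ be a large power of $2$, to be fixed below, and suppose that $T\ge K^{15}$. Let $L$ be the smallest number of the form $T/2^k$ which is at least $K^{14}$. Then $L\le T/K$, and trivially $Q_{T,L}\le TL\le2TK^{14}$. So Lemma \ref{square} gives
\begin{align}
\label{qbound} \|Q_{T,T/K}\|_{p/2}^{1/2}\ll T^{\frac12}\big(K^7+K^{-\frac18}D(T)\big).
\end{align}

Divide $[0,T]$ into $K$ equal intervals $J_j$ and take $R=K^2$ in (\ref{fdef}). For every $x$, the functions $F_{J_j}(x,\cdot)$ are adapted. We apply Lemma \ref{interp} with $\rho=K^{-1/16}$, integrate over $x$, and take $p$-th roots. By (\ref{transfer}) and (\ref{shift}), the result is
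\begin{align*}
\|S_T\|_p\ll K^{\frac12-\frac{6-p}{16p}+\ep}\|S_{T/K}\|_p+K^{\frac1{16}}\|Q_{T,T/K}\|_{p/2}^{1/2}+K^6.
\end{align*}
Inserting (\ref{qbound}), we get
\begin{align}
\label{contract} T^{-\frac12}\|S_T\|_p\ll\Big(K^{-\frac{6-p}{16p}+\ep}+K^{-\frac1{16}}\Big)D(T)+K^8,
\end{align}
with an implied constant independent of $K$ and $T$. For $T<K^{15}$ the same bound is trivial. We choose $\ep<\frac{6-p}{16p}$, and then fix $K$ so large that (\ref{contract}) implies
\begin{align*}
D(T)\le\tfrac12D(T)+O(K^8)
\end{align*}
for all $T$. Since $D(T)$ is finite, we conclude that $D(T)\ll1$.

For $p=6$ we use (\ref{decoupling}) in place of Lemma \ref{interp}. For $T\ge1$ this gives
\begin{align*}
T^{-\frac12}\|S_T\|_6\le C_\ep K^\ep\,(T/K)^{-\frac12}\|S_{T/K}\|_6+O_K(1).
\end{align*}
We fix $K\ge2$ with $K^\ep\ge C_\ep$ and iterate, obtaining $\|S_T\|_6\ll T^{1/2+2\ep}$. This completes the proof of Theorem \ref{upper}.

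\section{The main term}

In this section we prove Theorem \ref{main} and Corollary \ref{ae}. The case $a=b=1$ of (\ref{gauss}) is Lemma \ref{variance}. Suppose that $a\neq b$ and $a+b\le5$. By (\ref{shift}),
\begin{align}
\label{rotate} S_T(xn_u)=e(-\lambda u)S_T(x)+O(|u|).
\end{align}
Take $u=\frac{1}{2\lambda(a-b)}$. By the invariance of $\mu$ and Theorem \ref{upper}, the integral in (\ref{gauss}) equals its own negative up to $O(T^{(a+b-1)/2})$. This proves (\ref{gauss}) for $a\ne b$, and only (\ref{mainline}) remains.

\subsection{Reduction to the square function}
Let $K$ be the largest power of $2$ not exceeding $T^{1/27}$. We use the intervals
\begin{align*}
J_j=\Big[\frac{(j-1)T}{K},\ \frac{jT}{K}-\frac{T}{K^3}\Big],\qquad 1\le j\le K,
\end{align*}
which are separated by gaps of length $T/K^3$. In (\ref{fdef}) we take $R=C_0K^6$ with a large absolute constant $C_0$, and we write $F_j=F_{J_j}$.

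Fix $x$ and suppose that $\int F_{j_1}F_{j_2}\overline{F_{j_3}F_{j_4}}\,dz\neq0$. Then there are points $\tau_i$ with $T\tau_i\in J_{j_i}$ such that
\begin{align*}
|\tau_1+\tau_2-\tau_3-\tau_4|\le\frac4R,\qquad |\tau_1^2+\tau_2^2-\tau_3^2-\tau_4^2|\le\frac4R.
\end{align*}
Eliminating $\tau_2$ gives $(\tau_1-\tau_3)(\tau_1-\tau_4)\ll1/R$. After interchanging the indices $3$ and $4$ if necessary, both $\tau_1-\tau_3$ and $\tau_2-\tau_4$ are $O(R^{-1/2})$. This is less than $K^{-3}$ when $C_0$ is large, so $j_1=j_3$ and $j_2=j_4$. We therefore have the exact identity
\begin{align}
\label{pairing} \tn{\textstyle\sum_jF_j}_4^4=2\,\tn{(\textstyle\sum_j|F_j|^2)^{1/2}}_4^4-\sum_j\tn{F_j}_4^4.
\end{align}

We evaluate each term using (\ref{transfer}), whose error term is $O(K^{13})=O((T/K)^{1/2})$. By Theorem \ref{upper}, filling in the $K$ gaps costs $O(K(T/K^3)^{1/2})=O((T/K)^{1/2})$ in $L^4(X)$. Thus
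\begin{align*}
\tn{\textstyle\sum_jF_j}_4&=\|\chi\|_{L^4}\|S_T\|_4+O\big((T/K)^{\frac12}\big),\\
\tn{(\textstyle\sum_j|F_j|^2)^{1/2}}_4&=\|\chi\|_{L^4}\|Q_{T,T/K}\|_2^{1/2}+O\big((T/K)^{\frac12}\big),\\
\tn{F_j}_4&\ll(T/K)^{\frac12}.
\end{align*}
The two main terms are $O(T^{1/2})$, again by Theorem \ref{upper}. Inserting these estimates into (\ref{pairing}), we find that
\begin{align}
\label{reduced} \|S_T\|_4^4=2\|Q_{T,T/K}\|_2^2+O\big(T^2K^{-\frac12}\big).
\end{align}

\subsection{Passing to short intervals}
The intervals in $Q_{T,T/K}$ are too long for mixing to be of use, but Lemma \ref{square} allows us to shorten them. Let $L=T/N$, where $N$ is a power of $2$ and $1\le L\le T/K$. Put $h_L=|S_L|^2/L$. By (\ref{shift}),
\begin{align*}
\frac1TQ_{T,L}(x)=\frac1N\sum_{0\le j<N}h_L(xn_{jL}).
\end{align*}
This function has mean $\sigma^2+O(L^{-1/2})$ by Lemma \ref{variance}. Its variance is
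\begin{align*}
V=\frac{1}{N^2}\sum_{0\le j,k<N}\Big(\int_Xh_L(xn_{(j-k)L})h_L(x)\,d\mu-\Big(\int_Xh_L\,d\mu\Big)^2\Big).
\end{align*}
We now know that $D(T)\ll1$ for $p=4$. So (\ref{reduced}) and Lemma \ref{square} give
\begin{align}
\label{final} \frac1{T^2}\|S_T\|_4^4=2\sigma^4+2V+O\big(T^{-\frac1{108}}+L^{-\frac1{56}}\big).
\end{align}

Fix $L_0\ge1$, and for large $T$ choose $N$ so that $L_0\le L\le2L_0$. The functions $h_L$ with $L$ in this range form a compact subset of $L^2(X)$. Since $G$ acts ergodically, the flow $n_t$ is mixing by the Howe--Moore theorem \cite{hm}. Hence the summand in $V$ tends to $0$ as $|j-k|\to\infty$, uniformly in $L$, and so $V\to0$ as $T\to\infty$. Letting $L_0\to\infty$ in (\ref{final}) proves (\ref{mainline}) and completes the proof of Theorem \ref{main}.

Suppose in addition that (\ref{mixing}) holds. Since $d(n_{-t}gn_t,1)\ll(1+t^2)d(g,1)$, we have $\|h_L\|_{\Lip}\ll L^3$. Therefore $V\ll L^6N^{-\kappa}\le L^7T^{-\kappa}$. Taking $L\asymp T^{\kappa/8}$ in (\ref{final}) gives the error term $O(T^{-\kappa/448})$.

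\subsection{Typical orbits}
We turn to Corollary \ref{ae}. Take $p<6$ close to $6$. For $T\le2^k$, the interval $[0,T]$ is the union of an interval of length less than $1$ and at most one dyadic interval of each length $2^l$ with $0\le l\le k$. We bound the maximum over dyadic intervals of a given length by the corresponding $\ell^p$-norm. Then Theorem \ref{upper} gives
\begin{align}
\label{chain} \Big\|\sup_{T\le2^k}|S_T(\cdot,\lambda_0)|\Big\|_p\ll\sum_{l\le k}2^{\frac{k-l}{p}}2^{\frac l2}\ll2^{\frac k2}.
\end{align}
The first bound of the corollary follows from Chebyshev's inequality and the Borel--Cantelli lemma.

For the second bound we may assume that $\Lambda$ has positive length. We have
\begin{align*}
\sup_{\lambda\in\Lambda}|S_L|^p\ll\int_\Lambda\Big(|S_L|^p+|S_L|^{p-1}\Big|\frac{\partial S_L}{\partial\lambda}\Big|\Big)d\lambda,\qquad \frac{\partial S_L}{\partial\lambda}=2\pi i\Big(LS_L-\int_0^LS_t\,dt\Big).
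\end{align*}
By Theorem \ref{upper} and H\"older's inequality, $\|\sup_{\Lambda}|S_L|\,\|_p\ll L^{1/2+1/p}$ for $L\ge1$. The argument for (\ref{chain}) now gives the bound $2^{k(1/2+1/p)}$ for the supremum over both $T\le 2^k$ and $\lambda\in\Lambda$, and we conclude as before.

Finally, suppose that the action is ergodic and take $\lambda=\lambda_0$. By (\ref{rotate}), the function $\limsup T^{-1/2}|S_T|$ is $n_t$-invariant. So it is almost everywhere equal to a constant $c$, which we may assume to be finite. The set where $|S_T|>(c+\ep)T^{1/2}$ has measure $o(1)$. By Theorem \ref{upper} with $p=5$, this set contributes $o(T^2)$ to the fourth moment. Thus
\begin{align*}
\|S_T\|_4^4\le(c+\ep)^2\,T\,\|S_T\|_2^2+o(T^2).
\end{align*}
By Theorem \ref{main} we get $2\sigma^4\le c^2\sigma^2$, so that $c\ge\sqrt2\,\sigma$.

\section{The counterexample}

We realize the metaplectic group $G$ as the set of pairs $(g,\varphi)$, where $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\R)$ and $\varphi(z)$ is a holomorphic square root of $cz+d$ on the upper half plane. Let $\psi=(\frac{12}{\cdot})$ be the primitive quadratic character modulo $12$, and put
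\begin{align*}
\eta(z)=\sum_{m\ge1}\psi(m)e\Big(\frac{m^2z}{24}\Big),\qquad f(g,\varphi)=\frac{\eta(g\cdot i)}{\varphi(i)}.
\end{align*}
Under left translation by the preimage of $\SL(2,\Z)$, the function $f$ transforms by a character of order $24$. Let $\Gamma$ be the kernel of this character. Then $f$ is a cusp form on $X=\Gamma\backslash G$. It is bounded together with its left invariant derivatives, and is therefore Lipschitz. We take $\lambda=-\frac1{24}$.

\subsection{Reduction to a Weyl sum}
For $(\alpha,\beta)\in[0,1]\times[1,2]$, let $g_{\alpha,\beta}\in G$ be the element acting by $z\mapsto24\alpha-144\beta^2/z$, with $\varphi(z)=(z/(12\beta))^{1/2}$. Inserting the series for $\eta$, we get
\begin{align*}
S_{[T,2T]}(\Gamma g_{\alpha,\beta})=(12\beta)^{\frac12}\sum_{m\ge1}\psi(m)e(\alpha m^2)b_m,
\end{align*}
where
\begin{align*}
b_m=\int_T^{2T}e\Big(-\frac{t}{24}-\frac{6\beta^2m^2}{t+i}\Big)\frac{dt}{(t+i)^{1/2}}.
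\end{align*}
Put $u=12\beta m/T$ and $t=T\tau$. Since $\frac{1}{t+i}=\frac1t-\frac{i}{t^2}+O(t^{-3})$, we have for large $T$ and some $c>0$ that
\begin{align*}
b_m=T^{\frac12}\int_1^2\exp\Big(-\frac{\pi u^2}{12\tau^2}\Big)e\Big(-\frac{T}{24}\Big(\tau+\frac{u^2}{\tau}\Big)\Big)\frac{d\tau}{\tau^{1/2}}+O\big(T^{-\frac12}e^{-cu^2}\big).
\end{align*}
The first derivative test for $u\le\frac12$ and the second derivative test for $u\ge\frac12$ give $b_m\ll e^{-cu^2}$. The only possible stationary point is $\tau=u$. By the method of stationary phase,
\begin{align*}
b_m=c_0\,e(-\beta m)\mathbf{1}_{1<u\le2}+o(1),\qquad c_0=\sqrt{12}\,e^{-\pi/12}e(-\tfrac18),
\end{align*}
uniformly for $u$ in compact subsets of $[0,\infty)\setminus\{1,2\}$. These two estimates imply that
\begin{align*}
\sum_{m\ge1}|b_m-c_0\,e(-\beta m)\mathbf{1}_{1<u\le2}|^2=o(T),
\end{align*}
uniformly in $\beta$. Now let $N=T/(12\beta)$ and
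\begin{align*}
W(\alpha,\beta)=\sum_{N<m\le2N}\psi(m)e(\alpha m^2-\beta m).
\end{align*}
Parseval's identity in $\alpha$ gives
\begin{align}
\label{weyl} \int_1^2\int_0^1\big|S_{[T,2T]}(\Gamma g_{\alpha,\beta})-c_0(12\beta)^{\frac12}W(\alpha,\beta)\big|^2d\alpha\,d\beta=o(T).
\end{align}

\subsection{The major arcs}
Fix $v\ge1$ and put $Y=\delta T/v^2$, where $\delta>0$ is a small absolute constant. Consider integers $q$, $a$ and $b$ with
\begin{align*}
q\le Y,\qquad 1\le a<q,\qquad (q,6a)=1,\qquad \frac54\le\frac bq+\frac1{12}\le\frac74.
\end{align*}
For large $T$ there are $\gg Y^3$ such triples. To each one we attach the box of points
\begin{align*}
\alpha=\frac aq+\gamma_1,\qquad \beta=\frac bq+\frac1{12}+\gamma_2,\qquad |\gamma_1|\le\frac{1}{10T^2},\qquad |\gamma_2|\le\frac1{10T}.
\end{align*}
These boxes are disjoint and lie in $[0,1]\times[1,2]$. Their total area is $\gg Y^3/T^3=\delta^3v^{-6}$.

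On such a box, $W$ is the sum over $N<m\le2N$ of $w(m)e(\gamma_1m^2-\gamma_2m)$, where
\begin{align*}
w(m)=\psi(m)e\Big(-\frac m{12}\Big)e\Big(\frac{am^2-bm}{q}\Big).
\end{align*}
This function has period $12q$. By the Chinese remainder theorem and the evaluation of Gauss sums, its mean value $w_0$ satisfies $|w_0|=(12q)^{-1/2}$. We use the Hardy--Littlewood bound
\begin{align*}
\sum_{m\le M}e\Big(\frac{am^2}{q}+\theta m\Big)\ll Mq^{-\frac12}+q^{\frac12},
\end{align*}
which holds for $(a,q)=1$, uniformly in $\theta\in\R$ (see \cite[Theorem 6]{fjk}). We remove complete periods and expand $\psi$ in additive characters. It follows that the sum of $w(m)-w_0$ over any interval is $O(q^{1/2})$.

On the range of summation, the factor $e(\gamma_1m^2-\gamma_2m)$ has bounded variation and real part at least $\frac12$. By partial summation,
\begin{align*}
|W(\alpha,\beta)|\ge\frac{N-1}{2(12q)^{1/2}}-O(q^{\frac12})\gg\frac{T}{q^{1/2}}\ge\frac{v\sqrt T}{\sqrt\delta},
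\end{align*}
provided that $\delta$ is small. We fix $\delta$ so that $|c_0W|\ge3v\sqrt T$ on every box. By (\ref{weyl}), for large $T$ we then have
\begin{align*}
|S_{[T,2T]}(\Gamma g_{\alpha,\beta})|\ge2v\sqrt T
\end{align*}
on a set of pairs $(\alpha,\beta)$ of area $\gg v^{-6}$.

Replacing $g_{\alpha,\beta}$ by $g_{\alpha,\beta}n_t$ with $0\le t\le1$ changes the left side by $O(1)$. The variables $(\alpha,\beta,t)$ are smooth coordinates on part of the open Bruhat cell. So the image in $X$ of Lebesgue measure on $[0,1]\times[1,2]\times[0,1]$ is at most a constant multiple of $\mu$. Since $|S_{[T,2T]}|$ and $|S_T|$ have the same law, this proves (\ref{tail}).

Integrating (\ref{tail}) against $v^5dv$ and using Fatou's lemma, we see that $T^{-3}\|S_T\|_6^6\to\infty$. Moreover, any limit law of $T^{-1/2}S_T$ gives mass $\gg v^{-6}$ to the closed set $\{z\in\C:|z|\ge v\}$ for every $v\ge1$, so it is not Gaussian. This completes the proof of Theorem \ref{counter}.

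\end{document}
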